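\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_\ell}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Heeg}{\mathrm{Heeg}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{BigTheorem}{Theorem}
\newtheorem{BigCor}[BigTheorem]{Corollary}
\renewcommand{\theBigTheorem}{\Alph{BigTheorem}}
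\renewcommand{\labelenumi}{(\alph{enumi})}
\begin{document}

\title{Nonvanishing of Heegner classes, uniformly in the weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Howard proved that the $\ell$-adic Heegner classes of a fixed newform of weight $2k$ span spaces of unbounded dimension over the ring class fields of $p$-power conductor, assuming among other things that $\ell>2k-2$. We fix the level $N$ and a prime $\ell\nmid 2pN$, and let the weight vary. We show that the dimension is asymptotic to its largest possible value, uniformly over all newforms of level $N$. Moreover, beyond a conductor which is independent of the weight, every character component of the Heegner class is nonzero and generates the corresponding Selmer group. When $\ell$ does not split in the quadratic field, this conductor is allowed to depend on the power of $p$ dividing the residue degree of the coefficient field.
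\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main result}

Fix a positive integer $N$, an imaginary quadratic field $K$ of discriminant $D$ in which every prime factor of $N$ splits, and a prime $p\nmid ND$. Write $H[c]$ for the ring class field of conductor $c$, and put
\[
\cG_s=\Gal(H[p^s]/K),\qquad \cG=\varprojlim\cG_s,\qquad G_0=\cG_{\mathrm{tors}},\qquad h_s=\#\cG_s/\#G_0 .
\]
For large $s$ the number $h_s$ is a constant multiple of $p^s$.

Let $\ell$ be another prime. Let $\mathcal{S}$ be the set of normalized newforms on $\Gamma_0(N)$ of \emph{all} weights $2k>2$. For $f\in\mathcal{S}$ let $\Phi_f\subset\Qbar_\ell$ be the extension of $\Q_\ell$ generated by the Fourier coefficients of $f$, and let $V_f=W_f(k)$ be the self-dual twist of Deligne's representation over $\Phi_f$. The Heegner cycle of conductor $p^n$ gives a class $z_n(f)$ in the Bloch--Kato Selmer group $\Sel(H[p^n],V_f)$; see \S\ref{classes}. We extend scalars in Selmer groups to $\Qbar_\ell$, and let
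\[
\Heeg_s(f)\subset\Sel(H[p^s],V_f)
\]
be the span of the Galois conjugates of $z_0(f),\dots,z_s(f)$. For a character $\chi$ of $G_0$, and for a finite order character $\psi$ of $\cG$ of conductor $p^n$, set
\[
\pi_\chi=\sum_{\sigma\in G_0}\chi(\sigma)\sigma,\qquad
z_\psi(f)=\sum_{\sigma\in\cG_n}\psi(\sigma)\,\sigma z_n(f).
\]
For large $s$ the dimension of $\pi_\chi\Heeg_s(f)$ is at most $h_s$.

\begin{BigTheorem}\label{main}
Suppose $\ell\nmid 2pN$, and let $\chi$ be any character of $G_0$.
\begin{enumerate}
\item We have
\[
\lim_{s\to\infty}\ \inf_{f\in\mathcal{S}}\ \frac{\dim\pi_\chi\Heeg_s(f)}{h_s}=1 .
\]
\item Suppose $\ell$ splits in $K$. There is an integer $s_0$, depending only on $N,K,p,\ell$, with the following property. For every $f\in\mathcal{S}$ and every $\psi$ of conductor $p^n>p^{s_0}$, the class $z_\psi(f)$ is nonzero and spans the $\psi^{-1}$-eigenspace of $\Sel(H[p^n],V_f)$. Furthermore
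\[
\dim\pi_\chi\Heeg_s(f)=h_s+O(1),\qquad \dim\pi_\chi\Sel(H[p^s],V_f)=h_s+O(1),
\]
with constants independent of both $s$ and $f$.
\item Suppose $\ell$ is inert or ramified in $K$, and fix $e\ge1$. All conclusions of \textup{(b)} hold, with constants depending also on $e$, as $f$ ranges over those forms in $\mathcal{S}$ for which $p^e$ does not divide the residue degree of $\Phi_f/\Q_\ell$.
\end{enumerate}
\end{BigTheorem}

Part (c) applies in particular to all forms with coefficients in a given finite extension of $\Q_\ell$. As we are free to choose a split prime $\ell$, part (b) has a consequence for the cycles themselves in which $\ell$ does not appear.

\begin{BigCor}\label{cycles}
There is an integer $s_0$, depending only on $N,K,p$, with the following property. Let $2k$ be the weight of any form in $\mathcal{S}$, and let $Z_n$ be the Heegner cycle of conductor $p^n>p^{s_0}$ on the Kuga--Sato variety of dimension $2k-1$. For every $\psi$ of conductor $p^n$, the cycle $\sum_{\sigma\in\cG_n}\psi(\sigma)\sigma Z_n$ is nonzero modulo algebraic equivalence.
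\end{BigCor}

In weight two, the nonvanishing of Heegner points in this tower was conjectured by Mazur and proved by Cornut \cite{cornut} and Vatsal \cite{vatsal}. In higher weight, Howard \cite[Theorem A]{howard} showed that $\dim\pi_\chi\Heeg_s(f)\to\infty$ for a fixed $f$, provided that $N\ge4$ and $\ell\nmid pN\varphi(N)D\cdot(2k-2)!$. (He uses the classes coming from a single $p$-power isogeny class. Our space is a sum of at most $\#\mathrm{Pic}(\cO_K)$ Galois translates of his, so Theorem \ref{main}(a) contains his result.) For a given $\ell$ his hypothesis admits only finitely many forms in $\mathcal{S}$. He also raised the problem of determining the Selmer rank up to $O(1)$.

Later work treats a fixed $f$ when $\ell$ splits in $K$, by means of the formula of Bertolini, Darmon and Prasanna \cite{bdp}. Burungale \cite{burungale} obtains nonvanishing for all but finitely many twists when $\ell\ne p$ and the residual representation is absolutely irreducible over $K$. Castella and Hsieh \cite{ch} obtain nonvanishing and Selmer ranks when $\ell=p$ and $p\nmid 2(2k-1)!N\varphi(N)$.

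To prove Theorem \ref{main} we show that, modulo $\ell$, the Heegner classes of all weights are governed by a finite amount of data. For split $\ell$ we follow the strategy of Hida \cite{hida} and Burungale, and the finiteness is visible on $q$-expansions. We include a proof of the required Zariski density, which is needed for an arbitrary infinite set of conductors.

The main new step is for nonsplit $\ell$. The form $f$ and the CM tensor define a vector in the completed cohomology of the modular tower. When $k$ is large compared with $\ell$, there is no evident bound on the level of the reduction of this vector, once it has been scaled to be primitive. We show that all of these reductions lie in one finite dimensional space. The reason is that they lie in representations of $\GL_2(\Q_\ell)$ of length at most four, by the $\ell$-adic local Langlands correspondence, and that a nonsplit torus has finite dimensional invariants in a representation of finite length. The supersingular reduction method of Cornut, Vatsal and Howard can then be applied to that one space.

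We have not been able to remove the dependence on $e$ from part (c); without that restriction we prove only (a). Our thresholds are not effective, and we prove nothing about $\ell=p$ or about complex $L$-functions.

\subsection{Notation and conventions}

From now on $\ell\nmid 2pN$. We fix embeddings of $\Qbar$ in $\mathbb{C}$ and in $\Qbar_\ell$. Complex conjugation is $\tau$, and the absolute Galois group of a field $F$ is $G_F$. For $f\in\mathcal{S}$ we write $2k$ for the weight, and $\cO$, $\lambda$, $\F$ for the ring of integers, maximal ideal and residue field of $\Phi_f$.

Finite adeles are denoted by a hat, and a superscript $q$ removes the component at the prime $q$. Characters of $\cG$ have finite order and take values in $\Qbar_\ell^\times$, unless we call them mod $\ell$ characters. Reduction $\psi\mapsto\bar\psi$ is at most $\#G_0$-to-one, and preserves the conductor when the conductor is large.

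\section{Heegner classes on the modular tower}

\subsection{CM points}\label{cm}

A basis $1,\vartheta$ of $\cO_K$ identifies $K$ with $\Q^2$ and embeds $\hat K^\times$ in $\GL_2(\hat\Q)$. For $m\ge3$ let $Y(m)\subset X(m)$ be the modular curves of full level $m$ over $\Z[1/m]$. A $\Qbar$-point of $\varprojlim Y(m)$ is an elliptic curve $E$ up to isogeny, together with an isomorphism $\eta$ from $\hat K$ to its adelic Tate module. The group $\GL_2(\hat\Q)$ acts on points on the right, and so on functions and on cohomology on the left.

Let $x_0$ be $\mathbb{C}/\cO_K$ with its tautological $\eta$. We normalize the Artin map $t\mapsto\sigma_t$ so that the main theorem of complex multiplication reads
\begin{equation}\label{reciprocity}
\sigma_t(x_0g)=x_0tg\qquad(t\in\hat K^\times,\ g\in\GL_2(\hat\Q)),
\end{equation}
and we write $\psi(t)$ for $\psi(\sigma_t)$.

Fix an ideal $\mathfrak{N}$ with $\cO_K/\mathfrak{N}\cong\Z/N\Z$, and let $U_0=\prod_r U_{0,r}$ be the stabilizer of the pair of lattices $\hat\cO_K\subset\hat{\mathfrak{N}}^{-1}$. For $c$ prime to $N\ell$ let $g(c)$ have component $\mathrm{diag}(1,r^{\mathrm{ord}_r c})$ at each prime $r$, and put $g_n=g(p^n)$. The image of $x_0g(c)$ on $Y_0(N)$ is a Heegner point of conductor $c$.

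For a nonsplit prime $r$ let $\varpi_r$ be a uniformizer of $K_r$, and let $\iota_r\in\GL_2(\Z_r)$ be the conjugation of $K_r$. Put $\iota=\prod_{r\mid D}\iota_r$. The geometric components of the tower form a torsor under $\hat\Q^\times/\Q_{>0}$, on which $\GL_2(\hat\Q)$ acts through the determinant. By class field theory $\hat K^\times$ has two orbits on them. These are exchanged by $\iota$, because the quadratic character of $K$ is odd.

Let $\cG^{\mathrm{rat}}\subset\cG$ be the group of classes of fractional ideals prime to $p$. Such an ideal is trivial in every $\cG_n$ only if it has a rational generator. It therefore has finite order in $\cG$ only if it equals its conjugate. Hence $G_1=G_0\cap\cG^{\mathrm{rat}}$ is an $\F_2$-vector space with basis $\{\sigma_{\varpi_r}: r\mid D\}$.

\subsection{The classes}\label{classes}

Let $f\in\mathcal{S}$ and put $\mathsf{L}=\mathrm{Sym}^{2k-2}\Z_\ell^2\otimes\det^{1-k}$. Let $\Theta\in\mathsf{L}$ span the line of $\mathsf{L}\otimes\Q_\ell$ fixed by $K_\ell^\times$. If $\ell$ is nonsplit then $\iota_\ell\Theta=(-1)^{k-1}\Theta$. Let $\mathcal{L}$ be the lisse sheaf attached to $\mathsf{L}$ on the moduli stack $\mathcal{Y}_0(N)$ over $\Z[1/N\ell]$. Its fiber at $E$ is $(\mathrm{Sym}^{2k-2}T_\ell E)(1-k)$.

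As $k>1$, the sheaf $\mathcal{L}^\vee$ has no geometric global sections. The Leray spectral sequence therefore identifies $H^1(\mathcal{Y}_0(N),\mathcal{L}^\vee\otimes V_f)$ with the line of Galois equivariant maps
\[
V_f^\vee\longrightarrow H^1(\mathcal{Y}_0(N)_{\Qbar},\mathcal{L}^\vee\otimes\Phi_f).
\]
Let $\xi_f$ be a generator. Choose a stable lattice $T\subset V_f$ such that $\xi_f$ comes from a class with coefficients in $\mathcal{L}^\vee\otimes T$. Pull this class back along a model over $H[c]$ of the Heegner point of conductor $c$, and evaluate on the Galois invariant vector $\eta(\Theta)$. The result is a class
\[
z(c)\in H^1(H[c],T),
\]
unramified outside $N\ell$. It does not depend on the model when $c>1$, and its image in $H^1(H[c],V_f)$ never does. We let $z_n(f)$ be this image for $c=p^n$.

By the projection formula, $z(c)$ is a nonzero multiple of the $f$-component of the Gysin class of $\eta(\Theta)$. That is the class of \cite[\S\S1--2]{howard}, and is also, up to a nonzero scalar, the Abel--Jacobi image of the Heegner cycle \cite{nek92,nek95}. We use the following known properties.

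\begin{Prop}\label{euler}
The classes $z(c)$ satisfy the Bloch--Kato conditions. Let $c>1$, let $q\nmid N\ell c$ be inert in $K$, and put $\alpha_q=q^{1-k}a_q(f)$.
\begin{enumerate}
\item The corestriction of $z(cq)$ to $H[c]$ equals $\alpha_qz(c)$ in $H^1(H[c],V_f)$.
\item Fix a place of $\Qbar$ above $q$, and an arithmetic Frobenius $\Fr\in G_\Q$ there. For every $\sigma\in G_K$, the localization of $\sigma z(cq)$ is the restriction of the unramified class in $H^1(K_q,T)$ whose value on $\Fr^2$ is $\Fr\cdot(\sigma z(c))(\Fr^2)$.
\end{enumerate}
\end{Prop}

\begin{proof}
For the local conditions see \cite{nek95,nek00}. The other two assertions are the Euler system relations of \cite{nek92}. In our normalization (a) says that $T_q\xi_f=\alpha_q\xi_f$. Part (b) holds because $\xi_f$ is defined over $\Z[1/N\ell]$, and the $q$-isogeny from the curve of conductor $c$ to that of conductor $cq$ reduces to the Frobenius isogeny.
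\end{proof}

The same Hecke relation at $p$ shows that if $\psi$ has conductor $p^n$, then the projection of any $z_s(f)$ to the $\psi^{-1}$-eigenspace is a multiple of $z_\psi(f)$. Therefore
\begin{equation}\label{count}
\dim\pi_\chi\Heeg_s(f)=\#\{\psi:\cG_s\to\Qbar_\ell^\times \mid \psi|_{G_0}=\chi,\ z_\psi(f)\ne0\}.
\end{equation}

\subsection{A central element}\label{central section}

Only finitely many systems of Hecke eigenvalues modulo $\ell$ occur in $\mathcal{S}$ \cite{jochnowitz}. We may thus fix a number field $F_0\supset K(\mu_\ell)$, Galois over $\Q$, such that $G_{F_0}$ acts on every $V_f$ through a pro-$\ell$ group.

\begin{Lem}\label{central}
Let $F\supset K$ be a finite Galois extension of $\Q$. There is a $\gamma\in K_p^\times$ of norm one with the following properties.
\begin{enumerate}
\item If $F'$ is a pro-$\ell$ extension of $F$ which is Galois over $\Q$, then $\sigma_\gamma$ extends to an automorphism $\tilde\gamma$ of $F'K^\ab$ fixing $F'$. This $\tilde\gamma$ is central in $\Gal(F'K^\ab/K)$.
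\item For all but finitely many $\psi$, the order of $\psi(\gamma)$ is a power of $p$ greater than $2$.
\end{enumerate}
\end{Lem}

\begin{proof}
Take $\gamma\neq1$ of norm one and sufficiently close to $1$. Then $\sigma_\gamma$ topologically generates a pro-$p$ group which fixes $F\cap K^\ab$, and hence also fixes $F'\cap K^\ab$. This gives the extension. It is central because $\Gal(F'K^\ab/K)$ embeds in $\Gal(F'/K)\times\Gal(K^\ab/K)$. The image of this pro-$p$ group in $\cG$ is infinite, hence open, which gives (b).
\end{proof}

\section{Reduction of CM points}\label{reduction}

In this section $q\nmid pND$ is a prime, with a fixed place of $\Qbar$ above it. We treat two cases at once. In the \emph{supersingular case}, $q\ne\ell$ is inert in $K$ and $\ell$ is nonsplit. In the \emph{ordinary case}, $q=\ell$ is split.

\subsection{A space of functions}

For $g\in\GL_2(\hat\Q^q)$ and $m\ge3$ prime to $q$, let $\red(g)\in Y(m)(\overline{\F}_q)$ be the reduction of $x_0g$. Let $\cA$ be the space of functions on $\GL_2(\hat\Q^q)$ of the form $\cF=\phi\circ\red$ for some $m$. Here $\phi$ is any $\Fbar$-valued function on the supersingular points of $Y(m)$ in the supersingular case, and is a regular function on the ordinary locus of $Y(m)_{\Fbar}$ in the ordinary case. Right translation makes $\cA$ a smooth representation.

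Let $r\ne q$ be a prime. The set $\red(g\,\SL_2(\Q_r))$ lies on one geometric component of $Y(m)$. In the supersingular case it consists of all supersingular points of that component, by strong approximation. In the ordinary case it is infinite, since reduction preserves conductors prime to $\ell$. In particular $\cF$ and $m$ determine $\phi$. Let $\cA_0\subset\cA$ be the subrepresentation for which $\phi$ is constant on each component.

\begin{Lem}\label{no invariants}
For $r\ne q$, no nonzero vector of $\cA/\cA_0$ is fixed by $\SL_2(\Q_r)$.
\end{Lem}

\begin{proof}
If $\cF$ represents a fixed vector, then $h\mapsto h\cF-\cF$ is a homomorphism from the perfect group $\SL_2(\Q_r)$ to $\cA_0$. Thus $\cF$ itself is fixed, and the preceding remarks show that $\cF\in\cA_0$.
\end{proof}

\subsection{Simultaneous reduction}

Fix $t_1=1,t_2,\dots,t_d\in\hat K^{q\times}$ whose Artin symbols in $\cG$ form a set of representatives for $G_0/G_1$. They are distinct modulo $\cG^{\mathrm{rat}}$. The following consequence of Ratner's theorem is \cite[Corollary 2.10]{cv1}; its geometric form is discussed in \cite[\S3]{cv2}.

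\begin{Thm}[Cornut--Vatsal]\label{CV}
In the supersingular case, fix $m$ and let $n$ be sufficiently large. Suppose $t\in\hat K^{q\times}$, and for each $i$ let $y_i$ be a supersingular point of $Y(m)$ on the component of $\red(tt_ig_n)$. Then there is a $t'\in\hat K^{q\times}$ such that $\red(t't_ig_n)=y_i$ for all $i$.
\end{Thm}

\begin{Prop}\label{independence}
Let $\cF_i=\phi_i\circ\red\in\cA$, with a common level $m$. Suppose that for infinitely many $n$
\[
\sum_{i=1}^d\cF_i(tt_ig_n)=0\qquad\text{for all }t\in\hat K^{q\times}.
\]
Then $\phi_1$ is constant on each component in some $\hat K^{q\times}$-orbit of components.
\end{Prop}

\begin{proof}
In the supersingular case, vary $y_1$ in Theorem \ref{CV} while keeping $y_2,\dots,y_d$ fixed.

In the ordinary case we use a monodromy argument in the style of Edixhoven \cite{edixhoven}. Passing to a subsequence, we may assume that the component of $\red(tg_n)$ depends only on $t$. Suppose that $\phi_1$ is nonconstant on the component belonging to $t_0$. Let $J\subset\hat K^{q\times}$ be the finite index subgroup which fixes every component, and put
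\[
\Xi=\big\{\big(j(\red(tt_0t_ig_n))\big)_{1\le i\le d}\ :\ t\in J,\ n\text{ in the subsequence}\big\}\subset\mathbb{A}^d(\Fbar).
\]
The function $\sum\phi_i(y_i)$ is not identically zero on the relevant product of components. Hence some nonzero polynomial $R$ vanishes on $\Xi$.

Each $n$ contributes finitely many points to $\Xi$, and points coming from different $n$ differ in every coordinate. The Zariski closure of $\Xi$ therefore has an irreducible component $Z$ on which no coordinate is constant. Shrinking $Z$, choose elliptic curves $E_1,\dots,E_d$ over $Z$ whose $j$-invariants are the coordinates.

We claim that no two of the $E_i$ are isogenous at the geometric generic point. Otherwise, for some $i\ne i'$, there is an isogeny of a fixed degree $b$ between $E_i$ and $E_{i'}$ at points of $\Xi$ with $n$ arbitrarily large. Our CM curves are the canonical lifts of their reductions, so these isogenies lift to characteristic zero. Thus the coset $K^\times t_i/t_{i'}$ contains an element $u\in\hat\Z+p^n\hat\cO_K$ whose norm generates $b\hat\Z$. For large $n$ this forces $u_p\in\Q_p^\times(1+p^{n-b}\cO_{K,p})$. Hence $t_i/t_{i'}$ agrees in $\cG_{n-b}$ with one of a fixed finite set of elements of $\cG^{\mathrm{rat}}$. Letting $n\to\infty$ contradicts the choice of the $t_i$.

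Fix a prime $r\nmid p\ell$ which splits in $K$, and a prime $\mathfrak{r}$ above it. We claim next that the geometric monodromy group of $\prod T_rE_i$ is open in $\SL_2(\Z_r)^d$. Its projection to each factor is open by Igusa's theorem \cite{igusa}. If the claim fails, Goursat's lemma for Lie algebras gives an isomorphism $V_rE_i\cong V_rE_{i'}$, with $i\neq i'$, which commutes with an open subgroup of the monodromy group. It is unique up to a scalar. The Galois group of a suitable finitely generated field of definition therefore acts on it by a character, and a comparison of determinants shows that the character has order at most two. Tate's isogeny conjecture holds over such fields \cite{zarhin}, so $E_i$ and $E_{i'}$ are geometrically isogenous, which we have excluded.

Let the monodromy group contain the principal congruence subgroup of level $r^{a_0}$, with $a_0\geq1$. Take $a>a_0$ such that $J$ contains the $a$-th power of a uniformizer at $\mathfrak{r}$. Let $\tilde Z\to Z$ be the finite \'etale cover classifying tuples of cyclic subgroups $C_i\subset E_i$ of order $r^a$, and let $\beta:\tilde Z\to\mathbb{A}^d$ be given by $(j(E_i/C_i))_i$. Every point of $\Xi\cap Z$ has a lift, namely $C_i=E_i[\mathfrak{r}^a]$, which $\beta$ sends into $\Xi$. So $R\circ\beta$ vanishes on some irreducible component of $\tilde Z$.

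The geometric generic fiber of that component is stable under monodromy, so it contains a product of $d$ sets of $r^{a-a_0}$ subgroups each. Distinct subgroups give distinct $j$-invariants, as the generic $E_i$ has endomorphism ring $\Z$. Thus $R$ vanishes on a product of $d$ sets of size $r^{a-a_0}$. This is impossible once $r^{a-a_0}>\deg R$.
\end{proof}

\subsection{Character sums}

If $\ell$ is nonsplit, let $\mathcal{N}_\ell=K_\ell^\times\rtimes\langle\iota_\ell\rangle\subset\GL_2(\Q_\ell)$. A \emph{type} is a character $\epsilon:\mathcal{N}_\ell\to\{\pm1\}$ which is trivial on $\Q_\ell^\times\cO_{K,\ell}^\times$. There are at most four types. A character or mod $\ell$ character of $\cG$ is \emph{of type $\epsilon$} if it agrees with $\epsilon$ on $K_\ell^\times$.

\begin{Prop}\label{sums}
Let $\cF\in\cA\smallsetminus\cA_0$ be fixed by $U_{0,r}$ for all $r\ne q,\ell$. In the supersingular case assume that $\mathcal{N}_\ell$ acts on $\cF$ by a type $\epsilon$, and consider only characters of that type. Then
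\[
S(\psi)=\sum_{t\in\cG_n}\psi(t)\cF(tg_n)\ne0
\]
for all but finitely many mod $\ell$ characters $\psi$. Here $p^n$ is the conductor of $\psi$, and $t$ runs over representatives in $\hat K^{q\times}$.
\end{Prop}

\begin{proof}
The summand depends only on the class of $t$ in $\cG_n$. Suppose that $S(\psi)=0$ for infinitely many $\psi$. We may assume that they have a common restriction $\chi$ to $G_0$. We first shorten the sum by the device of Sinnott \cite{sinnott}, as in \cite{vatsal,hida}.

Choose a power $Q$ of $\ell$ such that $\phi$ is defined over $\F_Q$, $\chi^Q=\chi$, and $b=\mathrm{ord}_p(Q-1)\ge2$. In the supersingular case $S(\psi)^Q=S(\psi^Q)$. In the ordinary case the same holds up to a root of unity, because Frobenius acts on the reduced CM points as translation by an idele. So $S(\psi^{Q^i})=0$ for all $i$.

For large $n$ we have $\cG_n=G_0\times\Gamma_n$, where $\Gamma_n$ is a cyclic $p$-group on which $\psi$ is faithful, and its subgroup of order $p^b$ is $B=\ker(\cG_n\to\cG_{n-b})$. The $\psi^{Q^i}$ are exactly the characters which agree with $\psi$ on $G_0\times B$. Fourier inversion on the $p$-group $\Gamma_n/B$ gives
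\begin{equation}\label{short}
\sum_{t'\in G_0\times B}\psi(t')\cF(tt'g_n)=0\qquad\text{for all }t.
\end{equation}

The map $a\mapsto1+ap^n\vartheta\in K_p^\times$ identifies $p^{-b}\Z_p/\Z_p$ with $B$. It carries $\psi|_B$ to a faithful character $\omega$, which we may assume to be independent of $\psi$. A matrix calculation shows that
\[
g_n^{-1}(1+ap^n\vartheta)g_n\longrightarrow u^-(a)=\mat{1}{0}{a}{1}\qquad(n\to\infty).
\]
Define
\[
\cF'=\prod_{r\mid D}\big(1+\chi(\varpi_r)\varpi_r\big)\cdot\sum_{a\in p^{-b}\Z_p/\Z_p}\omega(a)u^-(a)\cdot\cF .
\]
For large $n$, equation (\ref{short}) becomes $\sum_i\chi(t_i)\cF'(tt_ig_n)=0$. By Proposition \ref{independence}, the function underlying $\cF'$ is constant on each component in one $\hat K^{q\times}$-orbit. Since $\iota\cF'=\pm\cF'$, the same is true on all components by \S\ref{cm}. Thus $\cF'\in\cA_0$.

The factors in the definition of $\cF'$ act at distinct primes. If $\ell\mid D$, the factor at $\ell$ multiplies $\cF$ by $2$. To reach a contradiction it therefore suffices to show that the factor at any other prime $r\mid pD$ kills no nonzero vector $v\in\cA/\cA_0$ fixed by $\GL_2(\Z_r)$.

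If $r\mid D$ and $v$ is killed, then $v$ is also fixed by $\varpi_r\GL_2(\Z_r)\varpi_r^{-1}$. If $r=p$ and $v$ is killed, conjugation by diagonal units shows that $v$ has zero projection to every faithful character of $u^-(p^{-b}\Z_p/\Z_p)$. Hence $v$ is fixed by $u^-(p^{-1})$. In both cases the stabilizer of $v$ in $\SL_2(\Q_r)$ strictly contains the maximal subgroup $\SL_2(\Z_r)$. So $v=0$ by Lemma \ref{no invariants}.
\end{proof}

\section{Finiteness modulo $\ell$}\label{finiteness}

In this section $\ell$ is inert or ramified in $K$, and $G=\GL_2(\Q_\ell)$.

\subsection{Invariants of a nonsplit torus}

A smooth $\Fbar$-representation of an $\ell$-adic Lie group is admissible if its invariants under one (equivalently, every) open pro-$\ell$ subgroup are finite dimensional. Since Iwasawa algebras are noetherian, admissibility passes to subquotients and to finite sums.

Restrictions of supersingular representations to Cartan subgroups have been studied by Morra \cite{morra}. We give a direct proof of the finiteness that we need, using a subspace $M$ which appears in the work of Pa\v{s}k\=unas \cite{pas-ext}.

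\begin{Prop}\label{torus}
Let $\pi$ be an admissible $\Fbar$-representation of $G$ of finite length, with trivial central character. Then the space of $\cO_{K,\ell}^\times$-invariants in $\pi$ is finite dimensional.
\end{Prop}

\begin{proof}
We may assume that $\pi$ is irreducible, and we show that it is admissible for $C=\cO_{K,\ell}^\times$. Open subgroups of $C$ have finitely many orbits on $\mathbb{P}^1(\Q_\ell)=K_\ell^\times/\Q_\ell^\times$. This proves the claim for subquotients of principal series. By \cite{bl,breuil} the remaining $\pi$ are the supersingular ones.

Let $I_1\subset\GL_2(\Z_\ell)$ be the group of matrices which are upper unipotent modulo $\ell$, and put
\[
u=\mat{1}{1}{0}{1},\qquad \delta=\mat{\ell}{0}{0}{1},\qquad \Lambda=\Fbar[[u-1]].
\]
By \cite{breuil}, a supersingular $\pi$ contains a nonzero $I_1$-fixed vector $v$ such that each of $v$ and $v'=\mat{0}{1}{\ell}{0}v$ generates an irreducible representation of $\GL_2(\Z_\ell)$. Such a representation is a twist of $\mathrm{Sym}^i$ with $i<\ell$. It is therefore generated over $\Lambda$ by the translate of its $I_1$-fixed vector under $\mat{0}{1}{1}{0}$. So the two representations are $\Lambda\delta v'$ and $\Lambda\delta v$, respectively.

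It follows that $v\in\Lambda\delta^2v$. It also follows, by the Cartan decomposition, that $\pi$ is spanned by the vectors $h\delta^iv$ with $h\in\GL_2(\Z_\ell)$ and $i\ge0$.

Let $M$ be the increasing union of the spaces $\Lambda\delta^{2i}v$. Each of them is $I_1$-stable by the Iwahori decomposition, since the lower triangular elements of $I_1$ fix $\delta^{2i}v$. Each is a cyclic $\Lambda$-module, so the finite dimensional $\Lambda$-submodules of $M$ form a single chain $M_0\subset M_1\subset\cdots$ with $\dim M_i=i$. The pro-$\ell$ group $I_1$ preserves a full flag in each $\Lambda\delta^{2i}v$, and so it preserves this chain.

Thus $I_1$ acts on each $M_{i+2}/M_i$ through a homomorphism $I_1\to(\Fbar,+)$. This homomorphism is nonzero on $u$, and is zero on the Frattini subgroup $I_1^*$, which is open. We conclude that every element of $uI_1^*$ has fixed space $M_1$ in $M$.

For $h\in\GL_2(\Z_\ell)$ let $\beta(h)$ be the upper right entry of $h^{-1}\vartheta h$. It is nonzero because $K_\ell$ is a field, and so it has bounded valuation by compactness. Hence, uniformly in $h$,
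\[
(h\delta^a)^{-1}\big(1+\ell^a\beta(h)^{-1}\vartheta\big)(h\delta^a)\longrightarrow u\qquad(a\to\infty).
\]
For all large $a$ and all $h$, the space $h\delta^aM$ is therefore stable under an open pro-$\ell$ subgroup of $C$ which has one dimensional invariants in it.

Fix such an $a$. Then $\pi$ is the sum of a finite dimensional representation of $\GL_2(\Z_\ell)$ and of the spaces $h\delta^aM$ and $h\delta^{a+1}M$. There are only finitely many of these, as $M$ has open stabilizer. So $\pi$ is admissible for an open subgroup of $C$.
\end{proof}

\subsection{Completed cohomology}\label{completed}

Put
\[
\mathbb{H}=\varinjlim_r H^1(Y(N\ell^r)_{\Qbar},\F_\ell),
\]
and, for $f\in\mathcal{S}$, let $\tilde H$ be the $\lambda$-adic completion of $\varinjlim H^1(Y(N\ell^r)_{\Qbar},\cO)$. As the curves are affine, $\tilde H$ is torsion free and $\tilde H/\lambda\tilde H=\mathbb{H}\otimes\F$. We use two results of Emerton \cite[\S\S2, 4]{emerton}. First, $\mathbb{H}$ is an admissible representation of $G$, so that $\tilde H[1/\ell]$ is an admissible unitary Banach representation. Second, the trivialization of $\mathcal{L}$ on the tower gives a $G$-equivariant injection
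\begin{equation}\label{loc alg}
\Big(\varinjlim_rH^1(Y(N\ell^r)_{\Qbar},\mathcal{L}^\vee\otimes\Phi_f)\Big)\otimes\mathsf{L}\hookrightarrow\tilde H[1/\ell].
\end{equation}

Let $\mathbb{S}\subset\mathbb{H}\otimes\Fbar$ be the sum of all $G$-subrepresentations of length at most $4$ with trivial central character. The socle of an admissible representation has finite length, since every irreducible summand has a nonzero $I_1$-fixed vector. As $\mathbb{S}$ lies in the fourth step of the socle filtration, it too has finite length.

For a type $\epsilon$, consider the vectors of $\mathbb{S}$ which are fixed by $U_{0,r}$ for all $r\ne\ell$, and on which $\mathcal{N}_\ell$ acts by $\epsilon$. They form a space stable under $\Gal(\Fbar/\F_\ell)$, hence of the form $W_\epsilon\otimes\Fbar$ with $W_\epsilon\subset\mathbb{H}$. By Proposition \ref{torus},
\begin{equation}\label{finite}
\dim_{\F_\ell}W_\epsilon<\infty .
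\end{equation}
The space $W_\epsilon$ depends only on $N$, $K$, $\ell$ and $\epsilon$.

Let $\pi_{f,\ell}$ be the local component at $\ell$ of the automorphic representation of $f$. It is an irreducible unramified principal series with trivial central character.

\begin{Thm}\label{LLC}
The universal unitary completion of $\pi_{f,\ell}\otimes\mathsf{L}$ is admissible, and the reduction of its unit ball has length at most $4$ over $\Fbar$.
\end{Thm}

\begin{proof}
Suppose that $a_\ell(f)$ is not a unit. If $a_\ell(f)^2\ne4\ell^{2k-1}$, admissibility is a theorem of Berger and Breuil \cite{bb}. Berger \cite{berger} shows that the reduction is either irreducible and supersingular, or has the same constituents as a sum of two principal series. The case $a_\ell(f)^2=4\ell^{2k-1}$ is treated, for odd $\ell$, by Pa\v{s}k\=unas \cite{pas-crys}. If $a_\ell(f)$ is a unit, the completion is a continuous unitary principal series \cite[\S2.2]{be}. A principal series modulo $\ell$ has length at most $2$ \cite{bl}.
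\end{proof}

\subsection{The vector attached to a newform}\label{vector}

Let $f\in\mathcal{S}$, and let $\epsilon$ be a type with $\epsilon(\iota_\ell)=(-1)^{k-1}$. Choose a nonzero linear form $\nu:V_f\to\Phi_f$. The geometric class $\nu(\xi_f)$ is a spherical vector generating a copy of $\pi_{f,\ell}$. Put
\[
\xi_{f,\epsilon}=\tfrac12\big(1+\epsilon(\varpi_\ell)\varpi_\ell\big)\nu(\xi_f).
\]
If $\ell$ is inert this is $\nu(\xi_f)$. If $\ell$ is ramified it is still nonzero, for otherwise $\nu(\xi_f)$ would be fixed by the stabilizers of two adjacent vertices of the tree, and so by $\SL_2(\Q_\ell)$.

Let $\tilde w_f$ be the image of $\xi_{f,\epsilon}\otimes\Theta$ under (\ref{loc alg}). Scale $\nu$ so that $\tilde w_f\in\tilde H\smallsetminus\lambda\tilde H$, and let $w_f\in\mathbb{H}\otimes\F$ be its reduction.

\begin{Prop}\label{in W}
The nonzero vector $w_f$ lies in $W_\epsilon\otimes\F$.
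\end{Prop}

\begin{proof}
The transformation law under $U_{0,r}$ and $\mathcal{N}_\ell$ holds by construction. The inclusion of $\pi_{f,\ell}\otimes\mathsf{L}$ in $\tilde H[1/\ell]$ extends to its universal unitary completion. A map of admissible Banach representations has closed image \cite{st}; call this image $\Pi$. By the open mapping theorem, $\Pi\cap\tilde H$ is commensurable with the image of the unit ball. Its reduction therefore has length at most $4$ over $\Fbar$, by Theorem \ref{LLC}. This reduction embeds in $\tilde H/\lambda\tilde H$ and contains $w_f$. Hence $w_f\in\mathbb{S}$.
\end{proof}

\section{Selmer groups}\label{selmer}

We need a form of Kolyvagin's theorem with no restriction on the weight or on the residual representation. The argument is that of Kolyvagin, as developed for ring class characters in \cite{bd} and in higher weight in \cite{nek92}. The element $\tilde\gamma$ of Lemma \ref{central} takes the place of any hypothesis on the image of Galois.

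\subsection{Derivative classes}

Let $\Sigma$ be a finite $\tau$-stable set of primes of $K$ which contains those dividing $Np\ell$ and generates the class group. Take $\gamma$ as in Lemma \ref{central} for $F=F_0$. Let $\psi$ have conductor $c=p^n$, and suppose that $\zeta=\psi(\gamma)$ has $p$-power order greater than $2$. This excludes a finite set of characters which does not depend on $f$.

In this section we enlarge $\Phi_f$ and $\cO$ to contain the values of $\psi$, and we write $T_\psi=T\otimes\psi$. Let $F'$ be generated over $F_0$ by the splitting field of $V_f$ and all $\ell$-power roots of $\Sigma$-units. It is a pro-$\ell$ extension of $F_0$. Put $\Omega=G_{F'K^\ab}$.

The central element $\tilde\gamma$ acts on $T_\psi$ by $\zeta$, and $\zeta-1$ is a unit. Hence restriction is an injection
\begin{equation}\label{inject}
H^1(K,T_\psi)\hookrightarrow\mathrm{Hom}(\Omega,T_\psi).
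\end{equation}
Let $y\in H^1(K,T_\psi)$ be the corestriction of $z(c)\otimes1$. Its restriction to $H[c]$ is $z_\psi(f)$. Let $y'\in H^1(K,T_\psi)$ be any class satisfying the Bloch--Kato conditions. We fix cocycles representing $y$ and $y'$, and write $\det:T\times T\to\cO(1)$ for the determinant pairing.

\begin{Lem}\label{derivative}
If $h\in\Omega$ and $g=(\tau h)^2$, then $\det(y(g),y'(g))=0$.
\end{Lem}

\begin{proof}
Fix $i\ge1$. Take a finite Galois extension of $\Q$ which contains $H[c]$ and the $\ell^i$-th roots of all $\Sigma$-units, and which splits $T$, $y$ and $y'$ modulo $\ell^i$. Choose a prime $q$, unramified in it and prime to $\Sigma$, with a Frobenius $\Fr$ which acts on it as $\tau h$. Then $q$ is inert in $K$, both $q+1$ and $\alpha_q$ are divisible by $\ell^i$, and all $\Sigma$-units are $\ell^i$-th powers modulo $q$.

A surjection $(\cO_K/q)^\times\to\Z/\ell^i\Z$ kills both $\F_q^\times$ and the $\Sigma$-units. As $\Sigma$ generates the class group, it defines a homomorphism $\rho:\Gal(H[q]/K)\to\Z/\ell^i\Z$ which is surjective on inertia at $q$, and is trivial on the decomposition groups at $\Sigma$.

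Let $G_K$ act on $A=\cO[X]/(X^2,\ell^iX)$ by $1+\rho X$, and let $\mathbf{y}\in H^1(K,T_\psi\otimes A)$ be the corestriction of $z(cq)\otimes1$. Modulo $X$ it equals $\alpha_qy$, by Proposition \ref{euler}(a) and the fact that $H^1(K,T_\psi)$ is torsion free. Represent it by a cocycle $\alpha_qy+\kappa X$. Since $\ell^i\mid\alpha_q$, the cochain $\kappa$ is a cocycle with values in $T_\psi/\ell^i$.

The class $\kappa$ is unramified outside $\Sigma\cup\{q\}$. At $v\in\Sigma$ the character $\rho$ is trivial, so the localization of $\kappa$ is a linear combination of reductions of local corestrictions of conjugates of $z(cq)$. It is therefore the reduction of a class satisfying the Bloch--Kato condition.

The prime $q\cO_K$ splits completely in $H[c]$, and $H[cq]/H[c]$ is cyclic of degree $q+1$ and totally ramified above $q$. The norm element of its Galois group acts on $A$ as $q+1$, because $\ell$ is odd. Let $y''$ be the unramified cocycle on $G_{K_q}$ with $y''(\Fr^2)=\Fr\cdot y(\Fr^2)$, where $\Fr$ acts through $T$. By Proposition \ref{euler}(b) there are $b,b'\in T$ with
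\[
\alpha_qy(\sigma)+\kappa(\sigma)X=(q+1)y''(\sigma)+(\sigma-1)(b+b'X)\qquad(\sigma\in G_{K_q}).
\]
On inertia this says that $\kappa=\rho\cdot b$. Taking $\sigma=\Fr^2$ and using $\Fr^2-\alpha_q\Fr+q=0$ on $T$, we find
\[
(\Fr^2-1)b=\big(\alpha_q-(q+1)\Fr\big)y(\Fr^2)=-q\,\Fr^{-1}(\Fr^2-1)y(\Fr^2).
\]
The operator $\Fr^2-1$ is injective on $T$ by Deligne's bound. So $b=-q\,\Fr^{-1}y(\Fr^2)\equiv\tau y(g)\pmod{\ell^i}$.

Now pair $\kappa$ with the cocycle $\sigma\mapsto\tau y'(\tau\sigma\tau)$, which defines a Selmer class for $T_{\psi^{-1}}$. Its value at $\Fr^2$ is congruent to $\tau y'(\tau g\tau)=\tau y'(g)$. All local Tate pairings away from $q$ vanish, and so by global reciprocity the pairing at $q$ vanishes too. Up to a unit, that pairing is $\det(\tau y(g),\tau y'(g))$ modulo $\ell^i$. As $i$ is arbitrary, the lemma follows.
\end{proof}

\subsection{The rank}

\begin{Prop}\label{rank one}
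For every $f\in\mathcal{S}$, and every $\psi$ outside a finite set independent of $f$, if $z_\psi(f)$ is nonzero then it spans the $\psi^{-1}$-eigenspace of $\Sel(H[p^n],V_f)$.
\end{Prop}

\begin{proof}
The eigenspace is $\Sel(K,V_f\otimes\psi)$, so we must show that $y'$ is a multiple of $y$. Let $Y=(y,y'):\Omega\to V_f^2$, and regard $\det$ as a quadratic form on $V_f^2$. By Lemma \ref{derivative}, the quadratic form $(Y_1,Y_2)\mapsto\det(Y_1+Y_2)$ vanishes on the additive group
\[
\{(Y(h),Y(\tau h\tau)):h\in\Omega\}.
\]
By polarization it vanishes on the linear span of this group.

Conjugation by $\tilde\gamma$ shows that this span is stable under $(Y_1,Y_2)\mapsto(\zeta Y_1,\zeta^{-1}Y_2)$. Since $\zeta\ne\zeta^{-1}$, it contains $(Y(h),0)$ for every $h$. Thus the span $\mathcal{K}\subset V_f^2$ of $Y(\Omega)$ is totally isotropic, and $\dim\mathcal{K}\le2$.

The form $f$ does not have complex multiplication by $K$, because $(N,D)=1$. So $V_f$ is absolutely irreducible over $K$ \cite{ribet}. The first projection of $\mathcal{K}$ is $G_K$-stable, and is nonzero by (\ref{inject}). Hence $\mathcal{K}$ is the graph of an endomorphism of $V_f$. Isotropy says that every vector is an eigenvector, so this endomorphism is a scalar. Now apply (\ref{inject}) again.
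\end{proof}

\section{Uniform nonvanishing}

\subsection{The split case}

Suppose that $\ell$ splits in $K$. Let $\phi_f$ be the $\ell$-adic modular form of weight zero with Fourier expansion
\begin{equation}\label{expansion}
\sum_{\ell\nmid i}a_i(f)\,i^{-k}\,\mathbf{q}^i ,
\end{equation}
obtained by applying the $(-k)$-th power of Serre's operator to the $\ell$-depletion of $f$. It is an $\cO$-integral function on the ordinary locus of $X_0(N)$. Let $x_n$ be the image of $x_0g_n$ on $Y_0(N)$, and let $\Fr_{\mathfrak{l}}\in\cG_n$ be the Frobenius at the prime of $K$ determined by our embedding in $\Qbar_\ell$.

\begin{Thm}[Bertolini--Darmon--Prasanna]\label{BDP}
There is a linear form $\mathrm{Log}$ on $\Sel(H[p^n],V_f)$ such that, for all $\sigma\in\cG_n$,
\[
\phi_f(\sigma x_n)=\mathrm{Log}\Big(\big(1-\ell^{-k}a_\ell(f)\Fr_{\mathfrak{l}}+\ell^{-1}\Fr_{\mathfrak{l}}^2\big)\sigma z_n(f)\Big).
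\]
\end{Thm}

\begin{proof}
Take a suitable multiple of the Bloch--Kato logarithm at $\mathfrak{l}$, evaluated on the differential attached to $f$. The formula is the computation of \cite[\S\S3.7--3.8]{bdp}, with $r=2k-2$ and $j=k-1$, using an auxiliary level structure if $N\le4$. For the comparison of this component of the generalized Heegner cycle with the classical cycle, see \cite[\S4.1]{bdp2}.
\end{proof}

\begin{Prop}\label{split}
If $\ell$ splits in $K$, there is a finite set of characters outside which $z_\psi(f)\ne0$ for all $f\in\mathcal{S}$.
\end{Prop}

\begin{proof}
There are finitely many systems of Hecke eigenvalues modulo $\ell$ in $\mathcal{S}$, and $a_r(f)\in\{0,\pm r^{k-1}\}$ for $r\mid N$. Also $i^{-k}$ modulo $\ell$ depends on $k$ only modulo $\ell-1$. So the series (\ref{expansion}) have only finitely many reductions. These are nonconstant regular functions $\bar\phi_f$ on the ordinary locus of $X_0(N)_{\Fbar}$. If $z_\psi(f)=0$, Theorem \ref{BDP} gives
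\[
\sum_{t\in\cG_n}\bar\psi(t)\,\bar\phi_f(\red(tg_n))=0 .
\]
Apply the ordinary case of Proposition \ref{sums} to each of the finitely many $\bar\phi_f$.
\end{proof}

\subsection{The nonsplit case}

Suppose that $\ell$ is nonsplit. Fix a type $\epsilon$ and write $W=W_\epsilon$. All characters in this subsection are of type $\epsilon$, and all forms have $(-1)^{k-1}=\epsilon(\iota_\ell)$. Every pair $(f,\psi)$ is covered by exactly one type.

By (\ref{finite}) we may lift a basis of $W$ to $H^1(Y(m)_F,\F_\ell)$, for some $m=N\ell^r$ and some number field $F$. After enlarging $r$ and $F$ we may assume three things. The field $F$ is Galois over $\Q$ and contains $F_0(\mu_m)$. The lifts extend to $X(m)_F$, by Abhyankar's lemma. Finally, the lifts satisfy the finitely many identities which express the transformation law of $W$ under $\mathcal{N}_\ell$ and the components of $U_0$ away from $\ell$. None of these choices involves $f$.

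Let $F_1$ be the compositum of $F$ with the subfield of $K^\ab$ fixed by the $\sigma_t$ for $t\in\hat\Z^\times$, $t\equiv1\pmod m$. By (\ref{reciprocity}), the image in $Y(m)$ of each $x_0g$ is rational over $F_1$. Pulling back the lift of $w\in W\otimes\Fbar$ to this point gives a homomorphism $w[g]:G_{F_1}\to\Fbar$. For a mod $\ell$ character $\psi$ of conductor $p^n$ put
\[
P_\psi(w)=\sum_{t\in\cG_n}\psi(t)\,w[tg_n]\in\mathrm{Hom}(G_{F_1},\Fbar).
\]

\begin{Lem}\label{each w}
If $w\ne0$, then $P_\psi(w)\ne0$ for all but finitely many $\psi$.
\end{Lem}

\begin{proof}
Choose a prime $q\nmid pDm$, unramified in $F$, whose Frobenius on $F$ is $\tau$. Take $q$ large enough that our lifts extend over the smooth model of $X(m)$ at the primes above $q$. Let $\varphi\in G_{K_q}$ be a Frobenius whose restriction to $K^\ab$ is the Artin symbol of $q^{\pm1}\in K_q^\times$. Since $q\equiv-1\pmod m$, we have $\varphi\in G_{F_1}$.

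For $g\in\GL_2(\hat\Q^q)$ put $\cF(g)=w[g](\varphi)$. This is the value of the reduction of $w$, a class on $X(m)_{\F_{q^2}}$, on the Frobenius of the supersingular point $\red(g)$. So $\cF\in\cA$, and $\cF$ has the transformation law required in Proposition \ref{sums}. It remains to show that $\cF\notin\cA_0$.

The geometric components of $X(m)_{\F_{q^2}}$ and their supersingular points are all defined over $\F_{q^2}$. Ihara's theorem \cite{ihara} (see also \cite[\S4.2]{howard}) states that such a component has no nontrivial connected finite \'etale cover in which all supersingular points split completely.

Suppose $\cF\in\cA_0$. On each component we can subtract a class coming from the constant field, so as to make $w$ vanish on the Frobenius of every supersingular point. By Ihara's theorem the difference is zero. So $w$ is trivial on the geometric special fiber, and smooth proper base change gives $w=0$.
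\end{proof}

\begin{Lem}\label{transfer}
For every $f$, and every $\psi$ outside a finite set independent of $f$, if $z_\psi(f)=0$ then $P_{\bar\psi}(w_f)=0$.
\end{Lem}

\begin{proof}
Take $\gamma$ as in Lemma \ref{central} for the field $F$. We may assume that $\zeta=\psi(\gamma)$ is a nontrivial $p$-power root of unity, and that $\psi$ and $\bar\psi$ have the same conductor $p^n$. Let $F'$ be the splitting field of $V_f$ over $F$, a pro-$\ell$ extension, and put $\Omega=G_{F'K^\ab}$.

Consider the tower $\varprojlim_r Y(N\ell^r)$ over $F'K^\ab$. Both $V_f$ and $\mathcal{L}$ are trivial on it. On each component, $\xi_{f,\epsilon}\otimes\Theta$ is therefore a homomorphism from the arithmetic fundamental group to $\Phi_f$. Its restriction to the geometric fundamental group is $\tilde w_f$, which takes values in $\cO$. Its pullback at the point $x_0tg_n$ is the restriction to $\Omega$ of $\nu(\sigma_tz')$, where
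\[
z'=\tfrac12\big(1+\epsilon(\varpi_\ell)\sigma_{\varpi_\ell}\big)z_n(f).
\]
As $\psi$ has type $\epsilon$, we have $\sum_t\psi(t)\sigma_tz'=z_\psi(f)=0$.

The points $x_0tg_n$ and $x_0t\gamma g_n$ lie on the same component, because $\gamma$ has norm one. They define two sections from $\Omega$ to its fundamental group. The ratio of these sections at $h\in\Omega$ is an element $\delta_t(h)$ of the geometric fundamental group, and
\begin{align*}
\tilde w_f(\delta_t(h))&=\nu(\sigma_{t\gamma}z')(h)-\nu(\sigma_tz')(h),\\
w_f(\delta_t(h))&=w_f[t\gamma g_n](h)-w_f[tg_n](h).
\end{align*}
Multiply the first line by $\psi(t)$ and sum over $t\in\cG_n$. The result is zero. Reducing it modulo the maximal ideal and using the second line, we obtain $(\bar\zeta^{-1}-1)P_{\bar\psi}(w_f)(h)=0$.

Hence $P_{\bar\psi}(w_f)$ factors through $\Gal(F'K^\ab/F_1)$, and so it is invariant under conjugation by the central element $\tilde\gamma$. But $\tilde\gamma$ fixes $F$, so this conjugation carries $w_f[g]$ to $w_f[\gamma g]$. It thus multiplies $P_{\bar\psi}(w_f)$ by $\bar\zeta^{-1}\ne1$. Therefore $P_{\bar\psi}(w_f)=0$.
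\end{proof}

Although $W$ is finite, the fields of definition of the $w_f$ may vary. The next two lemmas deal with this.

\begin{Lem}\label{bounded degree}
Fix $e\geq 1$. There is a finite set of mod $\ell$ characters outside which $P_\psi$ is injective on $W\otimes\F$, for every finite field $\F$ with $p^e\nmid[\F:\F_\ell]$.
\end{Lem}

\begin{proof}
Let $\F'$ be a finite field containing $\mu_{p^2}$ and the values of all mod $\ell$ characters of $G_0$, with $p^e\mid[\F':\F_\ell]$. The set $W\otimes\F'$ is finite. By Lemma \ref{each w}, $P_\psi$ is injective on it for all but finitely many $\psi$.

The homomorphisms $P_\psi(w)$ with $w\in W\otimes\F'$ take values in $\F'(\mu_{p^\infty})$, a pro-$p$ extension of $\F'$. This field is linearly disjoint over $\F'$ from $\F\F'$, whose degree is prime to $p$. Expanding in a basis of $\F\F'/\F'$ shows that $P_\psi$ remains injective on $W\otimes\F\F'$.
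\end{proof}

For a subspace $B\subset W\otimes\Fbar$, let $E_n(B)$ be the set of mod $\ell$ characters $\psi$ of conductor $p^n$ with $P_\psi(B)=0$.

\begin{Lem}\label{density}
As $n\to\infty$ we have $\#E_n(B)=o(p^n)$, uniformly over all nonzero subspaces $B$.
\end{Lem}

\begin{proof}
Let $B^{(i)}$ be the image of $B$ under the $\ell^i$-th power map on $\Fbar$. Then $\psi\mapsto\psi^{\ell^i}$ is a bijection $E_n(B)\to E_n(B^{(i)})$. Also $E_n(B)\cap E_n(B')=E_n(B+B')$.

We argue by descending induction on $\dim B$, starting from the vacuous case $\dim B>\dim W$. Fix an integer $a\geq1$. If two of $B^{(0)},\dots,B^{(a-1)}$ coincide, then $B$ has a basis defined over an extension of $\F_\ell$ of degree less than $a$. There are only finitely many such vectors. By Lemma \ref{each w}, $E_n(B)$ is then empty once $n$ exceeds a bound depending only on $a$.

Otherwise the sums $B^{(i)}+B^{(i')}$ for $i\neq i'$ all have dimension greater than that of $B$. Inclusion--exclusion and the induction hypothesis give
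\[
a\cdot\#E_n(B)\le\#\cG_n+\binom a2\,o(p^n),
\]
uniformly in $B$. Since $\#\cG_n=O(p^n)$ and $a$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with (b) and (c). There is an $s_0$, with the stated dependence, such that $z_\psi(f)\ne0$ for all $f$ under consideration and all $\psi$ of conductor greater than $p^{s_0}$. In (b) this is Proposition \ref{split}. In (c) it follows from Proposition \ref{in W} and Lemmas \ref{transfer} and \ref{bounded degree}, applied to each of the finitely many types.

After enlarging $s_0$, Proposition \ref{rank one} shows that each of these classes spans its eigenspace. We may also assume that $G_0$ injects into $\cG_{s_0}$, so that for $s\ge s_0$ exactly $h_s$ characters of $\cG_s$ restrict to $\chi$. Then (\ref{count}) gives
\[
h_s-h_{s_0}\le\dim\pi_\chi\Heeg_s(f)\le h_s,
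\]
while
\[
\dim\pi_\chi\Sel(H[p^s],V_f)=h_s-h_{s_0}+\dim\pi_\chi\Sel(H[p^{s_0}],V_f).
\]
The last term is at most the dimension of the group of classes in $H^1(H[p^{s_0}],T/\lambda T)$ unramified outside $Np\ell$. This is bounded in terms of the semisimplification of $T\otimes\Fbar$, for which there are finitely many possibilities. This proves (b) and (c).

For split $\ell$, part (a) follows from (b). For nonsplit $\ell$, apply Lemma \ref{density} to the lines spanned by the $w_f$. Together with Lemma \ref{transfer}, it shows that the number of $\psi$ of conductor $p^n$ with $z_\psi(f)=0$ is $o(p^n)$, uniformly in $f\in\mathcal{S}$. Sum over $n\le s$ and use (\ref{count}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cycles}]
Fix a prime $\ell\nmid2pN$ split in $K$, and take $s_0$ from Theorem \ref{main}(b). Let $f\in\mathcal{S}$ have weight $2k$. The Abel--Jacobi image in $H^1(H[p^n],V_f)\otimes\Qbar_\ell$ of the cycle in question is a nonzero multiple of $z_\psi(f)\ne0$, and it remains nonzero over every finite extension.

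On the other hand, over some number field an algebraically trivial cycle is the image of a divisor of degree zero on a curve under a correspondence. Its Abel--Jacobi class then factors through a Galois equivariant map from the Tate module of the Jacobian to $V_f$. Such a map is zero, since the Hodge--Tate weights are $0,1$ on one side and $1-k,k$ on the other.
\end{proof}

\end{document}
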